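\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,algorithm,algorithmic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Rate-Distance Tradeoff of Codes with Cooperative Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code has $(r,\ell)$-cooperative locality if any $\ell$ erased symbols can be recovered from $r$ surviving symbols in total. Finding the largest rate and distance of such codes is an open problem. Even without a distance requirement, the known bounds only place the redundancy per symbol of long codes between about $\ell/r$ and $2\ell/r$. In this work, the optimal asymptotic rate at relative distance $\delta$ is shown to be
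\[
1-\delta-2(1-\sqrt{\delta})\,\ell/r+O\big((\ell/r)^{3/2}\big)
\]
for all $\ell\geq2$ and $\delta\geq1/\ell^2$. For smaller $\delta$ the same formula holds with a further error of at most $1/r$, so the optimal redundancy per symbol is $(2+o(1))\ell/r$ when $\ell$ and $r/\ell$ grow. The upper bound covers nonlinear codes over all alphabets, and it is met by linear codes built on expander graphs. Finally, for two erasures and no distance requirement, the optimal rate is shown to be $1-3/r+O(r^{-2})$ and is attained by explicit subcodes of Reed-Solomon codes.
\end{abstract}

\section{Introduction}\label{sec:intro}
A distributed storage system keeps one code symbol on each node and rebuilds lost symbols by contacting other nodes. The number of contacted nodes is a basic measure of the repair cost. For a single failure, its tradeoff with the rate and the minimum distance is well understood through locally repairable codes (LRCs) \cite{GHSY,TB}. However, failures often occur together, and a system may also postpone the repair until several have accumulated. The natural cost is then the total number of nodes contacted for the whole batch. This is the cooperative local repair model of Rawat, Mazumdar and Vishwanath \cite{RMV}.

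Let $\mathcal C\subseteq Q^n$ be a code over an alphabet of size $q\geq2$, with $k=\log_q|\mathcal C|$ and minimum distance $d$ (we put $d=n$ if $|\mathcal C|=1$). A set $A$ of coordinates \emph{determines} a set $S$ if any two codewords that agree on $A$ also agree on $S$. The code has \emph{$(r,\ell)$-cooperative locality} if every set $S$ of $\ell$ coordinates is determined by a set $\Gamma_S$ such that $\Gamma_S\cap S=\emptyset$ and $|\Gamma_S|\leq r$. We always assume $r\geq\ell\geq2$. For $\delta\in[0,1]$, the optimal asymptotic rate is
\[
R(r,\ell;\delta)=\limsup_{n\to\infty}\ \sup\frac kn\;,
\]
where the supremum is over all alphabets and all codes of length $n$ with $(r,\ell)$-cooperative locality and $d\geq\delta n$.

It was proved in \cite{RMV} that $d\leq n-k+1-\ell(\lceil k/r\rceil-1)$, which gives
\begin{equation}\label{eq:oldupper}
R(r,\ell;\delta)\leq(1-\delta)\frac{r}{r+\ell}\;.
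\end{equation}
For $\ell\mid r$, the same paper used graphs of large girth and disjoint local MDS codes, respectively, to show
\begin{equation}\label{eq:oldlower}
R(r,\ell;0)\geq\frac{r-\ell}{r+\ell}\;,\qquad R(r,\ell;\delta)\geq(1-\delta)\frac{r}{r+\ell^2}\;.
\end{equation}
Thus, when $\ell$ and $r/\ell$ are large, the price of locality is uncertain by a factor of two already at $\delta=0$. The maximum rate and the maximum distance of these codes are listed as open in the survey \cite[Open Problems 5, items 5 and 6]{Survey}. The single-erasure theory does not answer these questions, for the following two reasons.

\subsection*{(a) Distant erasures may share their helpers.}
The definition gives each symbol locality $r$, and not $r/\ell$. In an $[r+\ell,r]$ MDS code, repairing one symbol costs as much as repairing $\ell$ symbols, and the rate is exactly $r/(r+\ell)$. An improvement of (\ref{eq:oldupper}) must therefore rule out this kind of sharing in long codes.

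\subsection*{(b) Nearby erasures may use long parity checks.}
If several erased symbols lie in one local group, the whole budget $r$ can be spent around that group. The repair need not break into steps of cost $r/\ell$. In Section \ref{sec:two} we will see that this freedom really increases the rate.

\subsection{Related Work}
To our knowledge, (\ref{eq:oldupper}) has remained the best alphabet-independent bound on the asymptotic rate. Abdel-Ghaffar and Weber \cite{AW} sharpened the alphabet-dependent bound of \cite{RMV} by using generalized Hamming weights.

More is known for \emph{sequential} recovery, where the erased symbols are repaired one at a time and every step reads at most $\rho$ symbols. For two erasures, Prakash et al. \cite{PLK} proved the rate bound $\rho/(\rho+2)$ for linear codes by counting the coordinates covered by two local checks. They also bounded the distance by estimating unions of supports of local checks, and met this bound with subcodes of graph codes. Song and Yuen \cite{SY} extended the rate bound to functional repair through an exchange argument on acyclic repair graphs, and Balaji et al. \cite{BKK} found the optimal rate for any number of erasures. Sequential recovery of $\ell$ erasures with $\rho=r/\ell$ implies $(r,\ell)$-cooperative locality, but the converse is false (see Remark \ref{rem:two}). Hence these bounds do not apply to our problem. Nevertheless, our proof builds on the counting ideas of \cite{PLK} and adapts the exchange of \cite{SY}.

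To deal with (a), we borrow a technique from locally decodable codes. A small random set of coordinates contains one of many disjoint query sets, as observed by Katz and Trevisan \cite{KT}. Gur and Lachish \cite{GL} applied such sampling to sunflower-like families of query sets.

\subsection{Contributions}
We first derive an upper bound on $R(r,\ell;\delta)$ that holds for nonlinear codes, and then give a matching construction. Writing $x^+=\max\{x,0\}$, the two results show that for $r\geq4\ell$ and all $\delta\in[0,1]$,
\begin{equation}\label{eq:main}
-6\Big(\frac\ell r\Big)^{3/2}\leq R(r,\ell;\delta)-\Big(1-\delta-2(1-\sqrt\delta)\frac\ell r\Big)\leq\frac{\big((1-\ell\sqrt\delta)^+\big)^2}{r}+7\Big(\frac\ell r\Big)^{3/2}.
\end{equation}
This determines the tradeoff to first order in $\ell/r$ for every $\ell\geq2$ when $\delta\geq1/\ell^2$, and for every $\delta$ when $\ell\to\infty$. In particular, the factor of two between (\ref{eq:oldupper}) and (\ref{eq:oldlower}) is resolved in favor of the graph codes. We also prove that (\ref{eq:oldupper}) is strict at $\delta=0$ for all $r\geq\ell\geq2$, and that $R(r,2;0)=1-3/r+O(r^{-2})$.

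Our results concern long codes, with $n\to\infty$ for fixed $r$ and $\ell$. When $\ell$ is fixed and $\delta<1/\ell^2$, we fall short of the exact first-order term, except for $(\ell,\delta)=(2,0)$. The gap left in this term is at most $1/r$.

Section \ref{sec:bound} proves the upper bound. Section \ref{sec:graph} constructs the codes from expander graphs and establishes (\ref{eq:main}). Section \ref{sec:two} treats two erasures, and Section \ref{sec:end} lists the remaining questions.

\section{The upper bound}\label{sec:bound}
We begin with some notation. Write $[n]=\{1,\ldots,n\}$ and $[i,j]=\{i,\ldots,j\}$, and put
\[
\Lambda=\frac r\ell+1\;.
\]
For $\theta\in(0,1/2]$ and $\delta\in[0,1]$, let $b=\max\{\sqrt\delta,\theta\}$ and $a=\delta/b$. Then $0\leq a\leq b\leq1$ and $ab=\delta$. Define
\begin{equation}\label{eq:G}
G_\theta(\delta)=2-a-b=2(1-\sqrt\delta)-\frac{\big((\theta-\sqrt\delta)^+\big)^2}{\theta}\;.
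\end{equation}

\begin{theorem}\label{thm:upper}
Let $h\geq3$ be an integer and $\theta=\lceil\ell/h\rceil/\ell$. Then for all $\delta\in[0,1]$,
\begin{equation}\label{eq:upper}
R(r,\ell;\delta)\leq1-\delta-\frac1\Lambda\Big(G_\theta(\delta)-\frac{3h}{\Lambda}\Big)\;.
\end{equation}
\end{theorem}

Note that $\lceil\ell/3\rceil\leq\ell/2$ for $\ell\geq2$, so indeed $\theta\leq1/2$. The proof has three steps. First, we show that once a negligible set of coordinates is known, every other coordinate has locality $r/\ell$. Next, we build an ordered system of repair relations covering almost all coordinates. Finally, we sample a subsystem that has many relations but leaves a $\delta$ fraction of the coordinates uncovered. In this section, $\mathcal C$ is a code of length $n\geq\ell$ with $(r,\ell)$-cooperative locality.

\subsection{Separation of distant erasures}

\begin{proposition}\label{prop:sep}
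For every $\varepsilon\in(0,1)$ there is $n_0=n_0(r,\ell,\varepsilon)$ such that the following holds when $n\geq n_0$. There is a set $T\subseteq[n]$ with $|T|\leq\varepsilon n$ such that every $x\notin T$ is determined by $T\cup A_x$ for some $A_x\subseteq[n]\setminus(T\cup\{x\})$ with $|A_x|\leq r/\ell$.
\end{proposition}

\begin{proof}
Put $p=\varepsilon/4$ and fix a positive integer $s$ such that $(sr)^r(1-p^r)^s\leq p$. A \emph{repair set} of $x$ is a subset of $[n]\setminus\{x\}$ of size at most $r$ that determines $x$. Every coordinate has one. Call $K$ a \emph{kernel} of $x$ if there are $s$ repair sets $\Gamma_1,\ldots,\Gamma_s$ of $x$, not necessarily distinct, that contain $K$ and whose \emph{petals} $\Gamma_i\setminus K$ are pairwise disjoint. In particular, a repair set is a kernel with empty petals. The next claim uses the branching argument of the sunflower lemma \cite{ER}.

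{\it Claim 1. Each $x$ has a family $\mathcal K_x$ of at most $(sr)^r$ kernels such that every repair set of $x$ contains a member of $\mathcal K_x$.}

Proof of Claim 1. We grow a tree with root $\emptyset$ whose nodes are subsets of repair sets of $x$. A node that is a kernel is a leaf. If a node $K$ is not a kernel, choose a maximal collection of repair sets that contain $K$ and have pairwise disjoint petals. This collection has fewer than $s$ members, and its petals are nonempty. So the union $P$ of its petals has fewer than $sr$ elements, and by maximality $P$ meets every repair set containing $K$. Let the children of $K$ be the sets $K\cup\{y\}$ with $y\in P$. A node of size $r$ is a repair set, hence a leaf, and the tree has at most $(sr)^r$ leaves. Given a repair set $\Gamma$, we can walk from the root to a leaf through subsets of $\Gamma$. Thus the leaves form the required family.

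Fix $s$ petals for each $x$ and each $K\in\mathcal K_x$. Let $T_1$ contain each coordinate independently with probability $p$. Let $T_2$ consist of those $x$ for which some $K\in\mathcal K_x$ has none of its petals inside $T_1$. The petals of $K$ are disjoint and have size at most $r$, so $\Pr[x\in T_2]\leq(sr)^r(1-p^r)^s\leq p$. We can therefore fix $T_1$ with $|T_1|+|T_2|\leq2pn$. If $x\notin T_2$, then $T_1\cup K$ determines $x$ for every $K\in\mathcal K_x$.

Let $U_x$ be the union of $\{x\}$ and all members of $\mathcal K_x$. Its size is at most $M=1+r(sr)^r$. Let $T_3$ consist of the coordinates that lie in $U_x$ for more than $M/p$ values of $x$. Then $|T_3|\leq pn$. Put $T'=T_1\cup T_2\cup T_3$ and
\[
T_4=\{x\notin T'\;:\;|K\setminus T'|>r/\ell\ \text{ for all }K\in\mathcal K_x\}\;.
\]

{\it Claim 2. $|T_4|\leq\ell M^2/p$.}

Proof of Claim 2. For each $x\in T_4$, the set $U_x\setminus T'$ contains $x$ and meets $U_y$ for at most $M^2/p$ values of $y$. If the claim fails, we can greedily choose distinct $x_1,\ldots,x_\ell\in T_4$ such that the sets $U_{x_i}\setminus T'$ are pairwise disjoint. Let $S=\{x_1,\ldots,x_\ell\}$. The set $\Gamma_S$ is a repair set of every $x_i$, so it contains some $K_i\in\mathcal K_{x_i}$ for every $i$. The sets $K_i\setminus T'$ are pairwise disjoint and each has more than $r/\ell$ elements. This contradicts $|\Gamma_S|\leq r$.

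Finally, let $T=T'\cup T_4$. For $n\geq\ell M^2/p^2$ we have $|T|\leq4pn=\varepsilon n$. Each $x\notin T$ has some $K\in\mathcal K_x$ with $|K\setminus T'|\leq r/\ell$, and we take $A_x=K\setminus T$.
\end{proof}

\subsection{A triangular system of repair relations}
Fix $T$ and the sets $A_x$ as in Proposition \ref{prop:sep}. Put $V=[n]\setminus T$ and $N=|V|$.

\begin{definition}[Triangular System]
A repair pair is a pair $(S,B)$ with $\emptyset\neq S\subseteq B\subseteq V$ such that $|B|\leq\Lambda|S|$ and $T\cup(B\setminus S)$ determines $S$. A list of repair pairs $(S_1,B_1),(S_2,B_2),\ldots$ is triangular if $S_j\cap B_i=\emptyset$ whenever $i<j$. For a set $J$ of indices, write $Z_J=\bigcup_{j\in J}B_j$ and $g_J=\sum_{j\in J}|S_j|$.
\end{definition}

\begin{proposition}\label{prop:tri}
For a triangular list and any set $J$ of its indices,
\begin{equation}\label{eq:tri}
k\leq\max\{n-d+1,\ |T|+|Z_J|\}-g_J\;.
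\end{equation}
\end{proposition}

\begin{proof}
Enlarge $T\cup Z_J$ to a set $Z$ of size $\max\{n-d+1,|T|+|Z_J|\}$. Then $Z$ determines the whole codeword. The sets $S_j$ are pairwise disjoint, so removing those with $j\in J$ from $Z$ leaves $|Z|-g_J$ coordinates. Since $B_i$ avoids $S_j$ for $j>i$, the remaining coordinates determine the removed sets in increasing order of $j$. Hence $|\mathcal C|\leq q^{|Z|-g_J}$.
\end{proof}

Our list has two kinds of repair pairs. A \emph{group} is a pair $(\{x\},A_x\cup\{x\})$ with $x\in V$. A \emph{block} is a pair $(S,S\cup(\Gamma_S\setminus T))$ with $S\subseteq V$ and $|S|=\ell$. Both satisfy $|B|\leq\Lambda|S|$, because $\Lambda\ell=r+\ell$. We say that a coordinate lies in a pair $(S,B)$ if it belongs to $B$. With respect to the current list, a coordinate of $V$ is \emph{exposed} if it lies in no block and in at most one group. Algorithm \ref{alg} first covers $V$ by groups and then trades groups for blocks.

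\begin{algorithm}[ht]
\caption{Construction of a triangular list}\label{alg}
\begin{algorithmic}[1]
\REQUIRE An integer $h\geq2$, and $\kappa=\lceil\ell/h\rceil$.
\ENSURE A triangular list of groups and blocks.
\STATE Start with the empty list;
\WHILE{some $x\in V$ lies in no group of the list}
\STATE Append the group $(\{x\},A_x\cup\{x\})$;
\ENDWHILE
\WHILE{some set $S$ of $\ell$ exposed coordinates meets at most $\kappa$ groups of the list}
\STATE Delete the groups that meet $S$;
\STATE Append the block $(S,S\cup(\Gamma_S\setminus T))$;
\ENDWHILE
\end{algorithmic}
\end{algorithm}

Whenever a pair $(S,B)$ is appended, $S$ avoids all pairs then in the list. So the list stays triangular. Each pass of the second loop puts new coordinates into a block, and blocks are never deleted, so the algorithm stops.

\begin{proposition}\label{prop:count}
Let $m_0$ be the number of groups after the first loop. Suppose the final list has $m$ groups and $t$ blocks, and let $X$ be its set of exposed coordinates. Then
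\begin{align}
m&\geq m_0-\kappa t\;,\label{eq:c1}\\
|X|&\leq(h-1)m+r+2\ell\;,\label{eq:c2}\\
\Lambda m_0&\geq N+\big(N-(r+\ell)t-|X|\big)^+\;.\label{eq:c3}
\end{align}
\end{proposition}

\begin{proof}
Each block causes at most $\kappa$ deletions, which gives (\ref{eq:c1}).

Since the second loop has stopped, fewer than $\ell$ exposed coordinates lie in no group. Moreover, fewer than $\kappa$ groups contain $h$ or more exposed coordinates. Otherwise $\kappa$ such groups would contain $\kappa h\geq\ell$ distinct exposed coordinates, none of which lies in any other group. Therefore $|X|\leq\ell+\kappa\Lambda+(h-1)m$, and (\ref{eq:c2}) follows from $\kappa\Lambda\leq r+\ell$.

Every coordinate of $V$ lies in one of the $m_0$ initial groups. At least $N-(r+\ell)t-|X|$ coordinates are neither exposed nor in a block, and each of these lies in two of the initial groups. As a group has at most $\Lambda$ coordinates, we obtain (\ref{eq:c3}).
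\end{proof}

These counts already show that the rate $r/(r+\ell)$ cannot be approached by long codes.

\begin{corollary}\label{cor:strict}
For all $r\geq\ell\geq2$,
\[
R(r,\ell;0)\leq\frac{r}{r+\ell}-\Big\lfloor\frac\ell2\Big\rfloor\frac{r}{(r+\ell)^2}\;.
\]
\end{corollary}

\begin{proof}
Take $h=2$ and apply (\ref{eq:tri}) to the whole list. By (\ref{eq:c1}), $n-k\geq m+\ell t\geq m_0+\lfloor\ell/2\rfloor t$. By (\ref{eq:c2}), (\ref{eq:c3}) and $m\leq m_0$, we have $(r+\ell)t\geq2N-(\Lambda+1)m_0-r-2\ell$. Thus
\[
n-k\geq m_0+\Big\lfloor\frac\ell2\Big\rfloor\frac{2N-(\Lambda+1)m_0-r-2\ell}{r+\ell}\;.
\]
The coefficient of $m_0$ is at least $1-(\Lambda+1)/(2\Lambda)\geq0$, so we may replace $m_0$ by its lower bound $N/\Lambda$. Divide by $n$, and let $n\to\infty$ and then $\varepsilon\to0$. This gives $1-R(r,\ell;0)\geq1/\Lambda+\lfloor\ell/2\rfloor(1-1/\Lambda)/(r+\ell)$, as required.
\end{proof}

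\subsection{Sampling from the system}
Let $h\geq3$ and $\theta=\kappa/\ell$ as in Theorem \ref{thm:upper}, and put $\xi=3h/\Lambda$. The exchange in Algorithm \ref{alg} has cost us some groups. The next proposition makes up for this loss by sampling groups and blocks at different rates.

\begin{proposition}\label{prop:sample}
Suppose $N\geq\Lambda(r+2\ell)$. There are probabilities $p_j$ for the pairs in the final list such that, if $J$ contains each $j$ independently with probability $p_j$, then
\[
\mathbb E\,|V\setminus Z_J|\geq\delta N\qquad\text{and}\qquad\mathbb E\,g_J\geq\big(G_\theta(\delta)-\xi\big)\frac N\Lambda\;.
\]
\end{proposition}

\begin{proof}
Put $\mu=\Lambda m/N$, $\beta=\Lambda\ell t/N$ and $Y^*=2-a-b-\xi$, with $a,b$ as in (\ref{eq:G}). For given $p_j$ and $x\in V$, define
\[
Y=\frac\Lambda N\sum_jp_j|S_j|\;,\qquad y(x)=\sum_{j:\,x\in B_j}p_j\;,\qquad\pi(x)=\prod_{j:\,x\in B_j}(1-p_j)\;.
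\]
Our goal is $\sum_x\pi(x)\geq\delta N$ and $Y\geq Y^*$. From $|B_j|\leq\Lambda|S_j|$ we have
\begin{equation}\label{eq:sumy}
\sum_xy(x)\leq YN\;.
\end{equation}
Suppose first that a sublist with $\Lambda\sum|S_j|=wN$ gets a common probability $p$ and all other pairs get probability zero. On average a coordinate lies in at most $w$ pairs of the sublist. Hence by Jensen's inequality (with $0^0=1$),
\begin{equation}\label{eq:unif}
Y=pw\;,\qquad\sum_x\pi(x)\geq(1-p)^wN\;.
\end{equation}
We distinguish three cases.

(1) $\mu+\beta\geq2$: Use the whole list, with $w=\mu+\beta$ and $p=2(1-\sqrt\delta)/w$. Bernoulli's inequality gives $(1-p)^w\geq(1-pw/2)^2=\delta$. Also $Y=2-2\sqrt{ab}\geq Y^*$.

(2) $\mu+\beta<2$ and $(1-b)\beta\geq Y^*$: Use only the blocks, with $w=\beta$ and $p=1-b$. Then $Y\geq Y^*$, and $(1-p)^w\geq b^2\geq\delta$.

(3) $\mu+\beta<2$ and $(1-b)\beta<Y^*$: Now $m<2N/\Lambda$, so (\ref{eq:c2}) and the hypothesis on $N$ give $|X|\leq\xi N$. We need two claims.

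{\it Claim 3. $(1-a)\beta+\mu\geq Y^*$.}

Proof of Claim 3. By (\ref{eq:c1}) and (\ref{eq:c3}), $\mu\geq\max\{1,2-\beta-\xi\}-\theta\beta$. If $\beta\leq1$, then
\[
(1-a)\beta+\mu\geq2-\xi-(a+\theta)\beta\geq2-\xi-a-b\;.
\]
If $1\leq\beta\leq2$, then $(1-a)\beta+\mu\geq1+(1-a-\theta)\beta$. The right side is linear in $\beta$. At $\beta=1$ it equals $2-a-\theta\geq2-a-b$. At $\beta=2$ it equals $3-2a-2\theta\geq2-2a\geq2-a-b$, because $\theta\leq1/2$ and $a\leq b$. This proves the claim.

The function $(1-z)\beta+\tau\mu$ is below $Y^*$ at $(z,\tau)=(b,0)$, and by Claim 3 it is at least $Y^*$ at $(a,1)$. So it equals $Y^*$ for some $z\in[a,b]$ and $\tau\in[0,1]$. Give every block the probability $1-z$ and every group the probability $\tau$. Then $Y=Y^*$.

{\it Claim 4. We have $\pi(x)\geq z(2-z-y(x))$ for $x\in V\setminus X$, and $\pi(x)\geq z(1-z-y(x))$ for $x\in X$.}

Proof of Claim 4. Write $y=y(x)$. If $x$ lies in a block, this block contributes the factor $z$ to $\pi(x)$. The other factors have product at least $1-(y-(1-z))=2-z-y$, as required. If $x\notin X$ lies in no block, then it lies in $c\geq2$ groups and $y=c\tau$. The bound is trivial for $y\geq2$, and for $y<2$ we have
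\[
\pi(x)=(1-\tau)^c\geq(1-y/2)^2\geq2z(1-y/2)-z^2=z(2-z-y)\;.
\]
If $x\in X$, then $\pi(x)=1-y\geq(1-z-y)^+\geq z(1-z-y)$.

Summing the bounds of Claim 4 and using (\ref{eq:sumy}), we get
\[
\frac1N\sum_x\pi(x)\geq z(2-z-Y^*-\xi)=z(a+b-z)=ab+(z-a)(b-z)\geq\delta\;.
\]
This completes the last case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $\varepsilon\in(0,1)$. Let $\mathcal C$ have $d\geq\delta n$, with $n$ large enough for Propositions \ref{prop:sep} and \ref{prop:sample}. Choose $J$ as in Proposition \ref{prop:sample} and put $W=|T|+|Z_J|$. Then $\mathbb E\,W\leq n-\delta N\leq(1-\delta+\varepsilon)n$.

The list has at most $n$ pairs, and changing the decision for one pair changes $W$ by at most $r+\ell$. The Efron-Stein inequality \cite[Sec.~3.2]{BLM} therefore gives $\mathrm{Var}\,W\leq n(r+\ell)^2$, and so $\mathbb E|W-\mathbb E\,W|\leq(r+\ell)\sqrt n$. Taking expectations in (\ref{eq:tri}), we obtain
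\[
k\leq(1-\delta+\varepsilon)n+1+(r+\ell)\sqrt n-\big(G_\theta(\delta)-\xi\big)\frac N\Lambda\;.
\]
Here $(1-\varepsilon)n\leq N\leq n$, and no constant depends on the alphabet. Divide by $n$, and let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{remark}
The $[r+\ell,r]$ MDS code shows that Proposition \ref{prop:sep} and Corollary \ref{cor:strict} fail for short codes. The length $n_0$ in our proof grows very quickly with $r$, and we have not tried to optimize it.
\end{remark}

\section{Construction of codes from expander graphs}\label{sec:graph}
In this section we match Theorem \ref{thm:upper} with linear codes. The local structure is the graph code of \cite{RMV}. As in \cite{PLK}, we pass to a subcode to obtain the distance, and expansion keeps the number of added checks small. We use the following two facts, where $\Delta\geq3$ is fixed.
\begin{itemize}
\item For every $\gamma$ and all large even $v$, there is a $\Delta$-regular graph on $v$ vertices with girth greater than $\gamma$ and second largest adjacency eigenvalue at most $2\sqrt\Delta$. Indeed, a random $\Delta$-regular graph satisfies the eigenvalue bound with probability $1-o(1)$ \cite{Friedman}, and the girth bound with probability bounded away from zero \cite{Bollobas}.
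\item In such a graph, any $wv$ vertices span at most $\frac v2\big(\Delta w^2+2\sqrt\Delta\,w(1-w)\big)$ edges \cite{AC}.
\end{itemize}

\begin{construction}\label{con:graph}
Let $r\geq2\ell$, $\Delta=\lfloor r/\ell\rfloor+1$ and $\delta\in[0,1]$. Let $\mathbb F_q$ be any finite field.
\begin{enumerate}
\item Take a graph as above with $\gamma=\max\{\ell,\Delta\}$. Orient its $n=\Delta v/2$ edges arbitrarily and use them as the coordinates.
\item Let $\mathcal C_0\subseteq\mathbb F_q^n$ consist of the words for which, at every vertex, the symbols on the incoming edges and those on the outgoing edges have the same sum. Then $\dim\mathcal C_0\geq n-v$.
\item Put $\nu=\delta n-(\sqrt\delta-3/\sqrt\Delta)v$. Let $\mathcal C$ be the subcode of $\mathcal C_0$ defined by $\lfloor\nu+n/\log_2q\rfloor+1$ further parity checks, chosen independently and uniformly from $\mathbb F_q^n$.
\end{enumerate}
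\end{construction}

Any $\ell$ erased edges form a forest, because the girth exceeds $\ell$. By removing leaves, we can order these edges so that each has an endpoint incident with no later one. The check at that endpoint recovers the edge from $\Delta-1$ symbols that are intact or already repaired. At most $\ell(\Delta-1)\leq r$ intact symbols are read in all. Thus $\mathcal C_0$ and all its subcodes have $(r,\ell)$-cooperative locality.

\subsection{Rate and minimum distance}

\begin{proposition}\label{prop:null}
For every set $E$ of $\lfloor\delta n\rfloor$ edges, the words of $\mathcal C_0$ supported in $E$ form a space of dimension at most $\nu$.
\end{proposition}

\begin{proof}
Consider the subgraph with all $v$ vertices and edge set $E$, and let $c$ be its number of components. The space in question is its cycle space, which has dimension $|E|-(v-c)$. Suppose the components with more than $\gamma$ vertices contain $wv$ vertices in total. Then
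\[
v-c\geq wv(1-1/\Delta)\geq(w-1/\sqrt\Delta)v\;.
\]
The other components are trees, so together they have at most $v$ edges. By the second fact above,
\[
\delta n-1\leq|E|\leq n\big(w^2+2w/\sqrt\Delta\big)+v\;.
\]
Since $v+1\leq2v=4n/\Delta$, this implies $\delta\leq(w+2/\sqrt\Delta)^2$. Hence $v-c\geq(\sqrt\delta-3/\sqrt\Delta)v$, and the proposition follows.
\end{proof}

\begin{theorem}\label{thm:lower}
With positive probability, the code $\mathcal C$ of Construction \ref{con:graph} has $d\geq\delta n$. Its rate always satisfies
\[
\frac kn\geq1-\delta-\frac{2(1-\sqrt\delta)}{\Delta}-\frac{6}{\Delta^{3/2}}-\frac1{\log_2q}-\frac1n\;.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:null}, $\mathcal C_0$ has at most $2^nq^\nu$ words of weight at most $\delta n$. A nonzero word satisfies all the added checks with probability less than $2^{-n}q^{-\nu}$. So with positive probability none of these nonzero words belongs to $\mathcal C$. The rate bound follows from $k\geq n-v-\nu-n/\log_2q-1$ and $v/n=2/\Delta$.
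\end{proof}

\subsection{The tradeoff}

\begin{theorem}\label{thm:main}
The bounds (\ref{eq:main}) hold for all $\ell\geq2$, $r\geq4\ell$ and $\delta\in[0,1]$.
\end{theorem}

\begin{proof}
Put $\rho=r/\ell\geq4$. The lower bound follows from Theorem \ref{thm:lower} by letting $n$ and $q$ grow, since $\Delta>\rho$.

For the upper bound, apply Theorem \ref{thm:upper} with $h=\lceil\sqrt\Lambda\rceil\geq3$. Then $1/\ell\leq\theta\leq1/\ell+1/h$. By (\ref{eq:G}), the derivative of $G_\theta(\delta)$ with respect to $\theta$ lies in $[-1,0]$. Therefore
\[
G_\theta(\delta)-\frac{3h}\Lambda\geq G_{1/\ell}(\delta)-\frac1{\sqrt\Lambda}-\frac{3(\sqrt\Lambda+1)}{\Lambda}\geq G_{1/\ell}(\delta)-\frac6{\sqrt\Lambda}\;.
\]
Also $0\leq G_{1/\ell}(\delta)\leq2$ and $0\leq1/\rho-1/\Lambda\leq\rho^{-2}\leq\rho^{-3/2}/2$. It follows that
\[
R(r,\ell;\delta)\leq1-\delta-G_{1/\ell}(\delta)/\rho+7\rho^{-3/2}\;.
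\]
Substituting (\ref{eq:G}) completes the proof.
\end{proof}

\begin{example}
Let $\delta=1/4$, so that $\delta\geq1/\ell^2$ for every $\ell\geq2$. For fixed $\ell$ and large $r$, the bounds (\ref{eq:oldupper}) and (\ref{eq:oldlower}) place $3/4-R(r,\ell;1/4)$ between about $3\ell/(4r)$ and $3\ell^2/(4r)$. Theorem \ref{thm:main} shows that its value is $\ell/r+O((\ell/r)^{3/2})$.
\end{example}

\begin{remark}
The lower bound in (\ref{eq:main}) needs no field that grows with $n$. Any fixed $q$ with $\log_2q\geq(r/\ell)^{3/2}$ suffices if the constant $6$ is replaced by $7$.
\end{remark}

\section{Explicit construction for two erasures}\label{sec:two}
For $\ell=2$ and small $\delta$, the graph codes are not optimal. It is better to let two local groups share one long parity check. This layout is a case of hierarchical locality \cite{SAK}, and it can be realized on multiplicative cosets as in \cite{TB}. We use the parity-check description of Zhou and Zhang \cite{ZZ}, in which the rows added to a Vandermonde matrix constrain weighted sums over the cosets.

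\begin{construction}\label{con:two}
Let $r\geq2$, $u=\lfloor r/2\rfloor+1$, $n=2u\bar n$ and $D\in[n]$. Take a finite field $F$ with $|F|>n$ and $2u\mid(|F|-1)$.
\begin{enumerate}
\item Fix a primitive element $\omega$ of $F$ and put $\eta=\omega^{(|F|-1)/(2u)}$. Label the coordinates by $(e,g)\in[0,\bar n-1]\times[0,2u-1]$ and set $\lambda_{e,g}=\omega^e\eta^g$. The elements $\lambda_{e,g}^{2u}=\omega^{2ue}$ are distinct for distinct $e$, so all the $\lambda_{e,g}$ are distinct.
\item Let $I=[0,D-2]\cup\{i\in[0,n-1]\;:\;i\bmod 2u\in\{0,1,u\}\}$, and define
\[
\mathcal C=\Big\{c\in F^n\;:\;\sum_{e,g}\lambda_{e,g}^ic_{e,g}=0\ \text{ for all }i\in I\Big\}\;.
\]
\end{enumerate}
\end{construction}

\begin{theorem}\label{thm:two}
The code of Construction \ref{con:two} has $(r,2)$-cooperative locality, distance $d\geq D$, and dimension
\[
k\geq(n-D+1)\Big(1-\frac3{2u}\Big)-3\;.
\]
\end{theorem}

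\begin{proof}
The checks with $i\in[0,D-2]$ define a generalized Reed-Solomon code of distance $D$. There are at most $3\lceil(n-D+1)/(2u)\rceil$ other checks, which gives the bound on $k$.

For $i\in\{0,1,u\}$, let $w_e^{(i)}=\sum_g\lambda_{e,g}^ic_{e,g}$. The checks with exponents $i+2uj$ read
\[
\sum_{e=0}^{\bar n-1}(\omega^{2ue})^jw_e^{(i)}=0\;,\qquad j\in[0,\bar n-1]\;.
\]
This Vandermonde system is invertible, so $w_e^{(i)}=0$ for all $e$. For each $e$, split the coordinates $(e,g)$ into two halves according to the parity of $g$. Since $\eta^u=-1$ and $|F|$ is odd, the equations $w_e^{(0)}=w_e^{(u)}=0$ say that the $u$ symbols of each half sum to zero.

Two erasures that are not in the same half are repaired by their own zero sums, reading $2(u-1)\leq r$ symbols. Now suppose $(e,g)$ and $(e,g')$ are erased in the same half. The zero sum of this half and the equation $w_e^{(1)}=0$ give $c_{e,g}+c_{e,g'}$ and $\lambda_{e,g}c_{e,g}+\lambda_{e,g'}c_{e,g'}$ from the other $2u-2\leq r$ symbols with index $e$. As $\lambda_{e,g}\neq\lambda_{e,g'}$, both symbols are recovered.
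\end{proof}

\begin{corollary}\label{cor:two}
For all $r\geq2$,
\[
1-\frac{3}{2\lfloor r/2\rfloor+2}\leq R(r,2;0)\leq1-\frac{3r+4}{(r+2)^2}\;.
\]
In particular, $R(r,2;0)=1-3/r+O(r^{-2})$.
\end{corollary}

\begin{proof}
There are arbitrarily large primes congruent to $1$ modulo $2u$, so Theorem \ref{thm:two} with $D=1$ gives the lower bound. The upper bound is Corollary \ref{cor:strict} with $\ell=2$.
\end{proof}

\begin{example}
Let $r=8$, $F=\mathbb F_{31}$, $n=30$ and $D=3$. Then $u=5$ and $I=\{0,1,5,10,11,15,20,21,25\}$. We get a $[30,21]$ code in which any two erasures are repaired from $8$ symbols. Corollary \ref{cor:two} gives $0.7\leq R(8,2;0)\leq0.72$, while (\ref{eq:oldupper}) and (\ref{eq:oldlower}) only give $2/3\leq R(8,2;0)\leq0.8$.
\end{example}

\begin{remark}\label{rem:two}
For even $r>4$, the rate $1-3/(r+2)$ exceeds $1-4/(r+4)$, the bound of \cite{PLK} for sequential recovery with $\rho=r/2$. So cooperative locality is strictly less demanding than sequential recovery. Moreover, Theorem \ref{thm:two} gives $R(r,2;\delta)\geq(1-\delta)(1-3/(r+1))$, and $3(1-\delta)<4(1-\sqrt\delta)$ for $\delta<1/9$. Hence, for $\ell=2$, some correction for small $\delta$ is necessary on the right side of (\ref{eq:main}).
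\end{remark}

\section{Conclusion}\label{sec:end}
We have determined the first-order cost of cooperative locality in long codes. For $\delta\geq1/\ell^2$, the rate falls below the Singleton bound by $2(1-\sqrt\delta)\ell/r$ up to lower-order terms, and nonlinear codes do no better than linear ones at this order. Without a distance requirement, the cost is $3/r$ for two erasures and $(2+o(1))\ell/r$ for many erasures.

For fixed $\ell\geq3$, our bounds place $r(1-R(r,\ell;0))$ between $2\ell-1-o(1)$ and $2\ell+o(1)$ as $r\to\infty$. The exact limit remains open, as does the first-order term for $0<\delta<1/\ell^2$. It would also be useful to prove the upper bound at moderate lengths, and to replace the random checks of Construction \ref{con:graph} by explicit ones.

\end{document}
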